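\documentclass{amsart}

\usepackage[hmargin=3.5cm,top=3cm,bottom=3cm,includehead]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[A short proof of convergence for the Landau equation]
{A short proof of exponential convergence to equilibrium for the homogeneous Landau equation with soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
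We give a short proof of Carrapatoso's theorem that solutions to the spatially homogeneous Landau equation with soft potentials $\gamma\in(-1,0)$ converge to equilibrium at the exponential rate $\lambda_0$, the spectral gap of the linearised operator. We first compare the entropy and its dissipation with their quadratic approximations, with errors measured by a weighted Hellinger distance. We then show that this distance satisfies a linear differential inequality, and conclude by Gronwall's lemma. The argument applies directly to weak solutions and uses neither semigroup estimates nor higher regularity. It also shows that the relative entropy is $O(e^{-2\lambda_0t})$.
\end{abstract}

\maketitle

\section{Introduction}

The velocity distribution $f=f(t,v)\ge0$, $v\in\R^3$, of a spatially homogeneous plasma is modelled by the \emph{Landau equation}
\begin{equation}\label{eq:landau}
\partial_tf=Q(f,f),\qquad f_{|t=0}=f_0,
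\end{equation}
where
\[
Q(h,f)=\nabla\cdot\{(a*h)\nabla f-(b*h)f\}=(a*h):\nabla^2f-(c*h)f
\]
and
\[
a(z)=|z|^\gamma(|z|^2I-z\otimes z),\qquad b(z)=-2|z|^\gamma z,\qquad c(z)=-2(\gamma+3)|z|^\gamma .
\]
We consider soft potentials with $\gamma\in(-1,0)$. We write $z=v-v_*$, $f_*=f(v_*)$ and $\nabla f_*=(\nabla f)(v_*)$, and we note that $a(z)\xi\cdot\xi=|z|^\gamma|z\times\xi|^2$.

Mass, momentum and energy are conserved. After a change of coordinates we may therefore work with \emph{normalised} densities, those for which
\[
\int f=1,\qquad \int vf=0,\qquad \int|v|^2f=3 .
\]
The equilibrium is then $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. The relative entropy and its dissipation are
\[
H(f|\mu)=\int f\log\frac f\mu,\qquad
D(f)=2\iint|z|^\gamma\big|z\times(\nabla-\nabla_*)\sqrt{ff_*}\big|^2\,dv\,dv_* .
\]
The derivative is taken in the sense of distributions, and $D(f)=\infty$ if it is not a function.

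The linearised operator is $\cL h=Q(\mu,h)+Q(h,\mu)$. Write $d\mu=\mu\,dv$ and let $\|\cdot\|$ be the norm of $L^2(d\mu)$. For $h=\mu\phi$, the quadratic form $-\int h\,\cL h\,\mu^{-1}$ equals
\[
\cE(\phi):=\frac12\iint|z|^\gamma|z\times(\nabla\phi-\nabla\phi_*)|^2\,d\mu\,d\mu_* .
\]
It vanishes on $\mathrm{Span}\{1,v_1,v_2,v_3,|v|^2\}$. We call $\Pi$ the orthogonal projection of $L^2(d\mu)$ onto this space.

\subsection{Existing results}
The operator $\cL$ has a spectral gap, see Degond and Lemou \cite{DL}, Guo \cite{Guo} and, for constructive bounds, Mouhot and Strain \cite{MS}. Precisely, the largest constant $\lambda_0$ such that
\begin{equation}\label{eq:gap}
\cE(\phi)\ge\lambda_0\|\phi-\Pi\phi\|^2\qquad\text{for all }\phi\in C_c^\infty(\R^3)
\end{equation}
is positive.

For the nonlinear equation, entropy methods gave polynomial rates for hard potentials (Desvillettes and Villani \cite{DV}) and for mollified soft potentials (Toscani and Villani \cite{TV}). Carrapatoso \cite[Theorem 1.4]{C} obtained the rate $e^{-\lambda_0t}$ for $\gamma\in(-1,0)$. His proof follows a scheme of Mouhot \cite{M} and has four parts: decay of $e^{t\cL}$ in weighted $L^p$ spaces by the enlargement method of \cite{GMM}, weighted Sobolev estimates of high order, a polynomial convergence theorem based on \cite{TV}, and a Duhamel argument near equilibrium.

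Carrapatoso, Desvillettes and He \cite{CDH} later bounded $D(f)$ from below by a weighted relative Fisher information, and deduced algebraic and stretched exponential rates without higher regularity. They also noted that their moment bounds extend the proof of \cite{C} to $-2\le\gamma\le-1$, a range that we do not consider. Desvillettes \cite{D} simplified the dissipation estimate for hard potentials. These entropy arguments do not by themselves give the rate $\lambda_0$.

\subsection{Main result and strategy}
We use the same notion of solution as \cite{C}. Set
\[
\bar a=a*f,\qquad \bar b=b*f,\qquad \cA_f\varphi=\bar a:\nabla^2\varphi+2\,\bar b\cdot\nabla\varphi .
\]

\begin{definition}
A \emph{weak solution} of \eqref{eq:landau} is a family $f\in C([0,\infty);\mathcal D')$ of normalised densities such that, for all $t\ge0$ and $\varphi\in C_c^\infty(\R^3)$,
\[
\int f(t)\varphi=\int f_0\varphi+\int_0^t\!\!\int f\,\cA_f\varphi
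\qquad\text{and}\qquad
H(f(t)|\mu)+\int_0^tD(f(\tau))\,d\tau\le H(f_0|\mu).
\]
\end{definition}

Besides \eqref{eq:gap}, we quote two facts about the Landau equation, both on the Cauchy problem.
\begin{itemize}
\item[(E)] Every normalised $f_0$ with finite entropy gives rise to a weak solution (Villani \cite{V}).
\item[(U)] Two weak solutions with the same initial datum coincide if both belong to $L^1_{loc}([0,\infty);L^p)$ for some $p>3/(3+\gamma)$ (Fournier and Gu\'erin \cite[Theorem 3 and Remark 1]{FG}).
\end{itemize}

\begin{thm}[Exponential convergence]\label{thm:main}
Let $\gamma\in(-1,0)$ and $m=e^{\kappa\la v\ra^s}$ with $\kappa>0$ and $-\gamma<s<2$. Let $f_0\in L\log L\cap L^1(m)$ be normalised. Then the weak solution $f$ of \eqref{eq:landau} is unique and satisfies
\[
\forall\,t\ge0,\qquad \|f(t)-\mu\|_{L^1(m)}\le Ce^{-\lambda_0t}
\quad\text{and}\quad H(f(t)|\mu)\le Ce^{-2\lambda_0t}.
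\]
The constant $C$ is constructive. It depends only on $\gamma$, $\kappa$, $s$ and an upper bound for $H(f_0|\mu)+\|f_0\|_{L^1(m)}$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.4]{C}, which is the first bound in unweighted $L^1$ for $-\gamma<s<2+\gamma$. The polynomial estimate \cite[Theorem 1.3]{C}, an intermediate step there, is neither used nor reproved here.
\end{rem}

The obstacle to a pure entropy proof is that a small mass at speed $R$ is weighted by $R^2$ in the entropy but only by $R^{2+\gamma}$ in the dissipation. We compensate by following one more quantity along the flow, the weighted distance
\[
Y(f):=\int\frac{(f-\mu)^2}{f+\mu}\,m\,dv .
\]
The proof has three steps.
\begin{enumerate}[(1)]
\item Expanding $H$ and $D$ in $g=\sqrt{f/\mu}-1$ gives $2\lambda_0H\le D+\delta\,(D+Y)$, where $\delta$ is always bounded, and is small when $Y$ is small (Section~\ref{sec:linear}).
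\item The inward drift at large velocities gives $Y'\le-\Lambda Y+C_\Lambda\|g\|^2$ for every $\Lambda>0$ (Section~\ref{sec:apriori}).
\item Gronwall's lemma, applied to a combination of $H$ and $Y$, gives some exponential rate. This makes $\delta$ integrable in time, and a second application gives the rate $\lambda_0$ (Section~\ref{sec:conv}).
\end{enumerate}

Several ingredients are borrowed. Lemma~\ref{lem:fisher} is \cite[Theorem 1]{CDH} with the angular derivatives retained, and its proof uses the identities of \cite{DV} as arranged in \cite{D}. Moment bounds like Lemma~\ref{lem:moments} appear in \cite{CDH}. In step (2) we treat $Q(f,\cdot)$ as dissipative and $Q(\cdot,\mu)$ as bounded, a nonlinear counterpart of the splitting of $\cL$ in \cite{C}. The square-root expansion is classical in hydrodynamic limits \cite{GSR}, and Wang and Li \cite{WL} use it for inequalities of Cercignani type. Sharp rates for fast diffusion were obtained in \cite{BBDGV} by comparing an entropy with its linearisation. Combining a Lyapunov weight with a functional inequality is familiar for Markov processes \cite{BCG}. Our contribution is the closed pair of inequalities (1) and (2), with the exact constant in (1).

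\subsection{Notations}
We write $\la v\ra=(1+|v|^2)^{1/2}$ and $\|h\|_{L^1(m)}=\int|h|m$. Given a normalised density $f$, we abbreviate $H(f|\mu)$, $D(f)$, $Y(f)$ to $H$, $D$, $Y$, and we set
\[
F=f/\mu,\qquad g=\sqrt F-1,\qquad G=g\sqrt\mu=\sqrt f-\sqrt\mu,\qquad \Phi(x)=\frac{(x-1)^2}{x+1}.
\]
Then
\begin{equation}\label{eq:Y}
Y=\int m\,\Phi(F)\,d\mu\le\int m(f+\mu),\qquad g^2\le\Phi(F)\le2g^2 .
\end{equation}
In particular $\|\la v\ra^kg\|^2\le C_kY$ for every $k$. We also define
\[
J(\phi)=\int\la v\ra^\gamma\big(|\nabla\phi|^2+|v\times\nabla\phi|^2\big)\,d\mu .
\]

For functions of time, $X'\le W$ means that $X(t_2)-X(t_1)\le\int_{t_1}^{t_2}W$ whenever $0\le t_1\le t_2$. Then $X-\int_0^tW$ is nonincreasing, so the Leibniz rule for nonnegative $C^1$ factors and Gronwall's lemma apply as usual.

\section{The linearised operator and the entropy dissipation}\label{sec:linear}

Time plays no role in this section. We fix a normalised density $f$ such that
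\begin{equation}\label{eq:A}
H+\|f\|_{L^1(m)}\le A\qquad\text{and}\qquad D<\infty .
\end{equation}
Constants $C$ depend only on $\gamma$, $\kappa$, $s$ and $A$. By \eqref{eq:Y} we have $Y\le C$. The aim is the following inequality.

\begin{prop}\label{prop:HD}
For every $R\ge1$,
\[
2\lambda_0H\le D+C\big(e^{R^2/4}\sqrt Y+R^{-4}\big)(D+Y).
\]
\end{prop}

\subsection{Preliminaries}
For all $v,v_*,\xi\in\R^3$,
\begin{equation}\label{eq:a}
a(z)\xi\cdot\xi\le4\la v_*\ra^2\la v\ra^\gamma\big(|\xi|^2+|v\times\xi|^2\big).
\end{equation}
Indeed, if $|z|\ge\la v\ra/2$, we use $|z|^\gamma\le2\la v\ra^\gamma$ and $|z\times\xi|^2\le2|v\times\xi|^2+2|v_*|^2|\xi|^2$. Otherwise $\la v_*\ra\ge\la v\ra/2$, so that $|z|^{\gamma+2}\le\la v\ra^{\gamma+2}\le4\la v_*\ra^2\la v\ra^\gamma$.

For vector fields $W(v,v_*)$, define the seminorm $N$ by $N(W)^2=\frac12\iint a(z)W\cdot W\,d\mu\,d\mu_*$. Then $\cE(\phi)=N(\nabla\phi-\nabla\phi_*)^2$, and \eqref{eq:a} gives
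\begin{equation}\label{eq:N}
N(\psi_*\nabla\phi)^2=N(\psi\nabla\phi_*)^2\le2\|\la v\ra\psi\|^2J(\phi).
\end{equation}
Taking $\psi=1$ shows that $\cE\le CJ$. Hence, by radial truncation and mollification, \eqref{eq:gap} holds for every $\phi\in L^2(d\mu)\cap H^1_{loc}$ with $J(\phi)<\infty$.

\subsection{Coercivity properties}

\begin{lem}\label{lem:fisher}
We have $\sqrt f\in H^1_{loc}$ and $J(g)\le CD$.
\end{lem}

\begin{proof}
After a rotation, $\int v_iv_jf=p_i\delta_{ij}$ with $p_i>0$ and $p_1+p_2+p_3=3$. If $\nu$ is the centred Gaussian with this covariance, then
\[
0\le\int f\log(f/\nu)=H+\tfrac12\log(p_1p_2p_3),
\]
so that $p_i\ge e^{-2A}/9$.

Let $X=z\times(\nabla-\nabla_*)$ and $K=X(ff_*)$. The components of $X$ generate rotations of $\R^6$ and commute with radial mollifiers, so the chain rule $K=2\sqrt{ff_*}\,X\sqrt{ff_*}$ holds. Put $r(v)=\int\la v_*\ra|K|\,dv_*$. Since $\int\la v_*\ra^2|z|^{-\gamma}f_*\,dv_*\le C\la v\ra^{-\gamma}$, the Cauchy--Schwarz inequality gives
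\begin{equation}\label{eq:r}
\int\la v\ra^\gamma\,\frac{r^2}{f}\,dv\le CD,
\end{equation}
where $r$ and $r^2/f$ are zero on $\{f=0\}$. Up to sign, the components of $K$ are the distributions
\[
K_{ij}=z_i(f_*\partial_jf-f\partial_jf_*)-z_j(f_*\partial_if-f\partial_if_*),\qquad i\ne j .
\]
We test them in $v_*$ against $1$ and $v_{*i}$, as the moments of $f$ allow, and obtain
\begin{equation}\label{eq:K}
v_i\partial_jf-v_j\partial_if=\int K_{ij}\,dv_*,\qquad
p_i\partial_jf+v_jf=-\int v_{*i}K_{ij}\,dv_* .
\end{equation}
Testing the first identity against $v_iv_j$ and using \eqref{eq:r} gives $|p_i-p_j|\le\int|v|^2r\le C\sqrt D$. Hence $|p_i-1|\le C\sqrt D$. Now \eqref{eq:K} shows that $f\in W^{1,1}_{loc}$ and
\[
|v\times\nabla f|+|\nabla f+vf|\le C\big(r+\sqrt D\,|v|f\big).
\]
Since $\nabla f+vf=2\sqrt{f\mu}\,\nabla g$, both claims follow from \eqref{eq:r}.
\end{proof}

The next lemma is where the exact constant $\lambda_0$ enters.

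\begin{lem}\label{lem:gap}
We have $\|g\|^2\le CD$ and, more precisely, $4\lambda_0\|g\|^2\le(1+C\sqrt Y)D$.
\end{lem}

\begin{proof}
Since $\sqrt{ff_*}=(1+g)(1+g_*)\sqrt{\mu\mu_*}$ and $X\sqrt{\mu\mu_*}=0$, we have the identity
\[
\sqrt D=2N\big((\nabla g-\nabla g_*)+(g_*\nabla g-g\nabla g_*)\big).
\]
By \eqref{eq:N} and Lemma~\ref{lem:fisher}, the second bracket has seminorm at most $C\sqrt{YD}$. The triangle inequality and \eqref{eq:gap} give
\begin{equation}\label{eq:micro}
2\sqrt{\lambda_0}\,\|g-\Pi g\|\le2\sqrt{\cE(g)}\le(1+C\sqrt Y)\sqrt D .
\end{equation}

It remains to estimate $\Pi g$. The normalisation of $f$ reads
\begin{equation}\label{eq:cons}
\int pg\,d\mu=-\frac12\int pg^2\,d\mu\qquad\text{for }p=1,\ v_i,\ |v|^2 .
\end{equation}
Taking $p=1$ and using $\|g\|^2\le2$, we get $(\int g\,d\mu)^2\le\frac12\|g\|^2$. Therefore
\[
\frac12\|g\|^2\le\|g-\Pi g\|^2+\Big|\int vg\,d\mu\Big|^2+\frac16\Big(\int(|v|^2-3)g\,d\mu\Big)^2 .
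\]
The last two integrals equal $\int\nabla g\,d\mu$ and $\int v\cdot\nabla g\,d\mu$, so they are bounded by $C\sqrt{J(g)}$. With \eqref{eq:micro} and Lemma~\ref{lem:fisher}, this proves $\|g\|^2\le CD$. Going back to \eqref{eq:cons}, we find
\[
\|\Pi g\|\le C\|\la v\ra^2g\|\,\|g\|\le C\sqrt{YD}.
\]
We combine this with \eqref{eq:micro} and take squares, recalling that $Y\le C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:HD}}
We have $H=\int\eta(g)\,d\mu$, where
\[
\eta(x)=2(1+x)^2\log(1+x)-(1+x)^2+1,\qquad x\ge-1 .
\]
The inequality $\log(1+x)\ge x/(1+x)$ gives $\eta(x)\ge x^2$. Moreover $\eta(0)=\eta'(0)=0$ and $\eta''(x)=4+4\log(1+x)$, so Taylor's formula bounds $\eta$ from above. Altogether,
\begin{equation}\label{eq:Hg}
\|g\|^2\le H\le2\|g\|^2+2\int G^2\log(1+|g|)\,dv .
\end{equation}
For $|v|\le R$ we use $\log(1+|g|)\le|g|\le Ce^{R^2/4}|G|$. For $|v|>R$ we use $1+|g|\le\mu^{-1/2}(1+|G|)$, which gives
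\[
\log(1+|g|)\le|G|+C|v|^2\le|G|+CR^{-4}m .
\]
It follows that
\begin{equation}\label{eq:Hg2}
H\le2\|g\|^2+Ce^{R^2/4}\int|G|^3\,dv+CR^{-4}Y .
\end{equation}
Since $\nabla G=\sqrt\mu\,\nabla g-vG/2$, we have $\|\la v\ra^{\gamma/2}G\|_{H^1}^2\le C(J(g)+Y)$. The embedding $H^1(\R^3)\subset L^4(\R^3)$ and Lemma~\ref{lem:fisher} then yield
\begin{equation}\label{eq:cubic}
\int|G|^3\,dv\le\|\la v\ra^{-\gamma}G\|_{L^2}\,\|\la v\ra^{\gamma/2}G\|_{L^4}^2\le C\sqrt Y\,(D+Y).
\end{equation}
We multiply \eqref{eq:Hg2} by $2\lambda_0$ and conclude by \eqref{eq:cubic} and Lemma~\ref{lem:gap}. \qed

\section{A priori estimates}\label{sec:apriori}

From now on $f$ is any weak solution with initial datum $f_0$ as in Theorem~\ref{thm:main}, and constants have the dependence stated there. Since $0<\gamma+1<1$, the matrix $\bar a$ is $C^1$ in $v$ with $\nabla\cdot\bar a=\bar b$. The normalisation and \eqref{eq:a} give
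\begin{equation}\label{eq:coef}
|\bar a|\le C\la v\ra^2,\qquad|\bar b|\le C\la v\ra,\qquad \bar av\cdot v\le C\la v\ra^{\gamma+2}.
\end{equation}

\subsection{Moment estimates}

\begin{lem}\label{lem:moments}
For every $\Lambda>0$ there is $C_\Lambda>0$ such that $\cA_fm\le C_\Lambda-\Lambda m$. Moreover $\sup_{t\ge0}\|f(t)\|_{L^1(m)}\le C$.
\end{lem}

\begin{proof}
Let $\omega=\kappa s\la v\ra^{s-2}$. Then $\nabla m=\omega mv$ and $\nabla^2m\le\omega mI+\omega^2m\,v\otimes v$. Since $\operatorname{tr}a(z)+2b(z)\cdot v=2|z|^\gamma(|v_*|^2-|v|^2)$, we get
\[
\frac{\cA_fm}{m}\le2\omega\int|z|^\gamma(|v_*|^2-|v|^2)f_*\,dv_*+\omega^2\,\bar av\cdot v .
\]
For $v\neq0$ we have
\[
|z|^\gamma(|v_*|^2-|v|^2)\le-\tfrac12|v|^{\gamma+2}+11|v|^\gamma|v_*|^2 .
\]
Indeed, if $|v_*|\le|v|/2$, then $|z|^\gamma\ge\frac23|v|^\gamma$ and $|v_*|^2-|v|^2\le-\frac34|v|^2$. Otherwise the left-hand side is at most $|z|^{\gamma+1}(|v|+|v_*|)\le(3|v_*|)^{\gamma+2}\le9|v|^\gamma|v_*|^2$, while $\frac12|v|^2\le2|v_*|^2$. Thus
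\[
\frac{\cA_fm}{m}\le\omega|v|^\gamma(66-|v|^2)+C\la v\ra^{2s+\gamma-2}.
\]
As $|v|\to\infty$, the right-hand side is equivalent to $-\kappa s|v|^{s+\gamma}$ because $s<2$, and tends to $-\infty$ because $s+\gamma>0$. On bounded sets $\cA_fm$ is bounded by \eqref{eq:coef}. This proves the first claim.

Let $\theta$ be smooth, concave and nondecreasing, with $\theta(x)=x$ on $[0,1]$ and $\theta$ constant on $[2,\infty)$. The function $m_n=n\theta(m/n)$ is constant outside a compact set, so conservation of mass makes it an admissible test function. By concavity,
\[
\cA_fm_n\le\theta'(m/n)\,\cA_fm\le C-m\mathbf 1_{\{m\le n\}}.
\]
Letting $n\to\infty$ in the weak formulation, by monotone convergence, we find that $M(t)=\int f(t)m$ is finite and satisfies $M'\le C-M$. Hence $M$ is bounded.
\end{proof}

Consequently \eqref{eq:A} holds for almost every $t$, with $A$ independent of $t$. The results of Section~\ref{sec:linear} therefore apply to $f(t)$ with uniform constants.

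\subsection{Estimate of the weighted distance}

\begin{prop}\label{prop:Y}
For every $\Lambda>0$ there is $C_\Lambda>0$ such that $Y'\le-\Lambda Y+C_\Lambda\|g\|^2$.
\end{prop}

\begin{proof}
On $[0,\infty)$ we have $|\Phi'|\le3$ and $\Phi''(x)=8(1+x)^{-3}$. The function
\[
\Psi(x):=x\Phi'(x)-\Phi(x)=\frac{(3x+1)(x-1)}{(x+1)^2}
\]
is bounded and Lipschitz, and $|\Psi(F)|\le3\sqrt{\Phi(F)}\le C|g|$.

\medskip\noindent\textit{Step 1. Chain rule.}
By Lemma~\ref{lem:fisher} and $\int_0^\infty D<\infty$, the gradient $\nabla\sqrt f$ belongs to $L^2_{loc}([0,\infty)\times\R^3)$. The equation thus reads $\partial_tf=\nabla\cdot j$ with $j=\bar a\nabla f-\bar bf$, and
\[
f+|\nabla f|+|j|\le k\sqrt f\qquad\text{for some }k\in L^2_{loc}([0,\infty)\times\R^3).
\]
We claim that, for $0\le\zeta\in C_c^\infty(\R^3)$ and $0\le t_1\le t_2$,
\begin{equation}\label{eq:chain}
\Big[\int\zeta\,\Phi(F)\,d\mu\Big]_{t_1}^{t_2}=-\int_{t_1}^{t_2}\!\!\int j\cdot\nabla\big(\zeta\,\Phi'(F)\big)\,dv\,dt .
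\end{equation}
This holds with $f$ and $j$ replaced by their mollifications in $v$, namely $f_\eps=f*\rho_\eps$ and $j_\eps=j*\rho_\eps$. As $\eps\to0$, the left-hand side converges because $\Phi$ is Lipschitz. The integrand on the right converges almost everywhere. By $\Phi''(x)\le8/x$ and the Cauchy--Schwarz inequality, it is bounded by
\[
C_\zeta\,|j_\eps|\,(f_\eps+|\nabla f_\eps|)/f_\eps\le C_\zeta\,k^2*\rho_\eps ,
\]
which converges in $L^1_{loc}$. The generalised dominated convergence theorem gives \eqref{eq:chain}.

\medskip\noindent\textit{Step 2. Convexity.}
Let $w=\bar av+\bar b$, so that $j=\mu(\bar a\nabla F-Fw)$. Expanding the product gives
\begin{align*}
-\mu^{-1}j\cdot\nabla(\zeta\Phi'(F))
&=-\zeta\Phi''(F)\,\bar a\nabla F\cdot\nabla F\\
&\quad-\bar a\nabla\zeta\cdot\nabla(\Phi(F))+\Phi(F)\,w\cdot\nabla\zeta+w\cdot\nabla(\zeta\Psi(F)).
\end{align*}
We drop the first term, which is nonpositive, and integrate by parts in the second and the fourth. Since
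\[
\nabla\cdot(\mu\,\bar a\nabla\zeta)+\mu\,w\cdot\nabla\zeta=\mu\,\cA_f\zeta,
\qquad -\nabla\cdot(\mu w)=Q(f,\mu)=Q(f-\mu,\mu),
\]
we obtain
\begin{equation}\label{eq:zeta}
\Big(\int\zeta\,\Phi(F)\,d\mu\Big)'\le\int\Phi(F)\,\cA_f\zeta\,d\mu+C\int\zeta\,|g|\,|Q(f-\mu,\mu)|\,dv .
\end{equation}

\medskip\noindent\textit{Step 3. Conclusion.}
By the definition of $Q$,
\[
|Q(f-\mu,\mu)|\le C\la v\ra^2\mu\int\big(|z|^{\gamma+2}+|z|^\gamma\big)|f_*-\mu_*|\,dv_* .
\]
For fixed $v_*$, the function $m\la v\ra^2(|z|^{\gamma+2}+|z|^\gamma)$ has norm at most $C\la v_*\ra^2$ in $L^2(d\mu)$, because $s<2$ and $2\gamma>-3$. Hence
\[
\int m|g|\,|Q(f-\mu,\mu)|\le C\|g\|\int\la v\ra^2|f-\mu|\le C\|g\|^2 .
\]
The last inequality uses $|f-\mu|=|G|(\sqrt f+\sqrt\mu)$ and Lemma~\ref{lem:moments}.

Now take $\zeta=m\chi_n$ with $\chi_n=\chi(\cdot/n)$, where $\chi\in C_c^\infty$ is radial, $0\le\chi\le1$, and $\chi=1$ on the unit ball. Both $\nabla m$ and $\nabla\chi_n$ are parallel to $v$, so \eqref{eq:coef} and Lemma~\ref{lem:moments} give
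\[
\cA_f\zeta=\chi_n\cA_fm+m\cA_f\chi_n+2\bar a\nabla m\cdot\nabla\chi_n
\le\chi_n(C_\Lambda-\Lambda m)+Cm\mathbf 1_{\{|v|\ge n\}}.
\]
Since $\mu\Phi(F)\le f+\mu$, we can let $n\to\infty$ in \eqref{eq:zeta} by dominated convergence. The result follows from $\int\Phi(F)\,d\mu\le2\|g\|^2$.
\end{proof}

\subsection{Entropy inequality}
The definition of a weak solution provides the entropy inequality from time $0$ only, and we need it between any two times.

\begin{lem}\label{lem:H}
The weak solution is unique and satisfies $H'\le-D$.
\end{lem}

\begin{proof}
By \eqref{eq:cubic}, every weak solution with datum $f_0$ satisfies $\int f^{3/2}\le C(1+D)$, so it belongs to $L^1_{loc}([0,\infty);L^{3/2})$. As $3/2>3/(3+\gamma)$, uniqueness follows from (U). Given $t_1\ge0$, continue $f_{|[0,t_1]}$ by a weak solution with datum $f(t_1)$, which exists by (E). The result is a weak solution with datum $f_0$, so it equals $f$. Hence $f$ satisfies the entropy inequality from time $t_1$.
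\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\|g\|^2\le C\min(D,H)$ by Lemma~\ref{lem:gap} and \eqref{eq:Hg}. Lemma~\ref{lem:H} and Proposition~\ref{prop:Y} with $\Lambda=2\lambda_0+1$ thus give
\begin{equation}\label{eq:system}
H'\le-D,\qquad Y'\le-(2\lambda_0+1)Y+C_1\min(D,H).
\end{equation}

\medskip\noindent\textit{Step 1. An exponential rate.}
Since $Y\le C$, Proposition~\ref{prop:HD} with $R=1$ gives $H\le C(D+Y)$. Therefore $Z=Y+(C_1+1)H$ satisfies
\[
Z'\le-(D+Y)\le-\alpha Z
\]
for some $\alpha>0$. In particular $Y(t)\le Ce^{-\alpha t}$.

\medskip\noindent\textit{Step 2. The optimal rate.}
We apply Proposition~\ref{prop:HD} again, with $R^2=1+\alpha t$. By Step 1 we have $e^{R^2/4}\sqrt Y\le Ce^{-\alpha t/4}$, so that
\[
2\lambda_0H\le D+\delta(D+Y),\qquad\delta(t):=C_2(1+t)^{-2}.
\]
Dividing by $1+\delta$ gives $D\ge2\lambda_0(1-\delta)H-\delta Y$. Set $E=H+\delta Y$. Since $\delta$ is decreasing, \eqref{eq:system} yields
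\begin{align*}
E'&\le-2\lambda_0(1-\delta)H+\delta Y-(2\lambda_0+1)\delta Y+C_1\delta H\\
&\le\big(-2\lambda_0+(2\lambda_0+C_1)\delta\big)E .
\end{align*}
As $\delta$ is integrable on $[0,\infty)$, we conclude that $H(t)\le E(t)\le Ce^{-2\lambda_0t}$. Inserting this bound in the second inequality of \eqref{eq:system} gives $Y(t)\le Ce^{-2\lambda_0t}$. Finally, by the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments},
\[
\|f(t)-\mu\|_{L^1(m)}^2\le Y(t)\int m\,(f(t)+\mu)\le Ce^{-2\lambda_0t}.
\]
Every constant above can be computed from $\lambda_0$ and the quantities listed in the theorem.
\end{proof}

\end{document}
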